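\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ep{\varepsilon}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}

\begin{document}

\title[Stochastic Curvature Flow in Time Random Bistable Media]{Stochastic Curvature Flow as the Large Scale Limit of Nonlocal Equations in Time Random Bistable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=J\ast u-u+f(t,u)$ in $\R^N$ when the bistable nonlinearity fluctuates randomly in time and neither stable state invades the other on average. The fluctuations are neither small nor slow. We prove that, in the diffusive scaling, interfaces move by a curvature flow forced by a noise that is white in time. The convergence is global in time and holds past singularities. When dispersal dominates the reaction, the kernel may be anisotropic, and the effective mobility and the noise both depend on the normal. For radial kernels we allow arbitrarily weak dispersal, for which the averaged equation may have discontinuous standing waves and pinned interfaces. The effective mobility is nevertheless positive as soon as planar fronts can make unbounded excursions. As an application, we find the limit law of the extinction time of a large patch.
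\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the large scale motion of interfaces in the nonlocal dispersal equation
\begin{equation}\label{main}
u_t=J\ast u-u+f(t,u),\quad t\in\R,\quad x\in\R^N,\quad N\ge2,
\end{equation}
where $f$ is a bistable nonlinearity that varies randomly in time. Our hypotheses on $J$ and $f$ are as follows.

\begin{itemize}
\item[\bf (H1)] $J\in C_c^\infty(\R^N)$ is even and nonnegative, $J(0)>0$ and $\int J=1$.

\item[\bf (H2)] $f:\R\times[-1,2]\to\R$ is right-continuous in $t$ and smooth in $u$, each $\partial_u^kf$ is bounded, and $f(t,0)=f(t,1)=0$. There are $0<\theta_0<\theta_1<1$ and $\beta>0$ such that $f_u(t,u)\le-\beta$ for $u\notin(\theta_0,\theta_1)$.

\item[\bf (H3)] There is $T_0\ge1$ such that $\int_{t-T_0}^tf_u(\tau,q(\tau))d\tau\ge1$ for every solution of $q'=f(\tau,q)$ with $q(t)\in[\theta_0,\theta_1]$.

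\item[\bf (H4)] $f$ is random, the bounds in (H2) and (H3) are deterministic, and the restrictions of $f(n+\cdot,\cdot)$ to $[0,1)\times[-1,2]$, $n\in\Z$, are independent and identically distributed.
\end{itemize}

Thus $0$ and $1$ are stable, and any state that remains between them is unstable. To formulate the last hypothesis, fix a smooth non-increasing function $\chi$ with $\chi(z)+\chi(-z)=1$ and $\chi=0$ on $[1,\infty)$. For a unit vector $e$, let $U(t,e\cdot x)$ solve \eqref{main} with $U(s,\cdot)=\chi$. Its displacement is
$$X_{s,t}(e)=\int_\R\big(U(t,z)-\one_{z<0}\big)dz.$$
We will see that the mean speed $\bar c(e)=\lim_{n\to\infty}\E X_{0,n}(e)/n$ exists. We call $e$ \emph{trapped} if the variables $X_{0,n}(e)$, $n\ge1$, are bounded by a deterministic constant.

\begin{itemize}
\item[\bf (H5)] $\bar c(e)=0$ for every $e$, and one of the following holds:
\begin{itemize}
\item[(a)] $\sup f_u<1$;
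\item[(b)] $J$ is radial and the directions $e$ are not trapped.
\end{itemize}
\end{itemize}

The condition $\bar c\equiv0$ holds whenever $f$ and $f^\sharp(t,u)=-f(t,1-u)$ have the same law. A model case, describing a population with a fluctuating Allee threshold, is
\begin{equation}\label{cubic}
f(t,u)=ku(1-u)(u-\Theta_n),\quad n\le t<n+1,
\end{equation}
where the $\Theta_n$ are independent, with a common law that is symmetric about $\frac12$ and compactly supported in $(0,1)$. Here (H3) follows from the identity $f_u(t,q)=kq(1-q)+\frac{d}{dt}\log(q(1-q))$. Case (a) holds if $k\le3$. For radial $J$ and arbitrary $k$, case (b) holds as soon as $\PP(\Theta_0\le\theta_*)>0$ for some threshold $\theta_*$ at which the homogeneous equation has a wave of positive speed. All sufficiently small $\theta_*$ have this property (see \cite{BFRW,AFSS}).

In one space dimension, homogeneous bistable waves were studied in \cite{BFRW,Ch97}. In heterogeneous media their role is played by transition fronts \cite{BH12,Sh04}.

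\begin{defn}
A planar \emph{transition front} in the direction $e$ is a global-in-time solution $\Phi(t,e\cdot x-X(t))$ of \eqref{main} with values in $(0,1)$, such that $\Phi(t,z)\to1$ as $z\to-\infty$ and $\Phi(t,z)\to0$ as $z\to\infty$, uniformly in $t$.
\end{defn}

W.~Shen and Z.~Shen \cite{ShSh} constructed such fronts for time dependent $f$, under an instability assumption of which (H3) is a uniform version. They proved uniqueness and stability under an unbalanced condition, which forces fronts to advance at a positive speed and keeps them regular. They asked what happens without that condition, when fronts may be discontinuous.

Our aim is to describe the balanced case for random media, in every dimension. There is then no motion at the ballistic scale. What remains is the effect of curvature and of the fluctuations, and both appear at the diffusive scale
$$u^\ep(t,x)=u(t/\ep^2,x/\ep).$$
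Assuming (H1)--(H5), we obtain the following results.

\begin{itemize}
\item[(i)] (Random transition fronts) In each direction $e$ there is a transition front with position $X(t,e)$, whose profile is continuously differentiable and has a law invariant under integer time shifts (see Theorem \ref{thm-front}(i)).

\item[(ii)] (Invariance principle) The random fields $\ep X(t/\ep^2,e)$ converge in law to a Brownian motion $W(t,\cdot)$ with values in the smooth functions on the sphere. The process $W(\cdot,e)$ is nondegenerate if and only if $e$ is not trapped (see Theorem \ref{thm-front}(iii)).

\item[(iii)] (Effective mobility) The mean response of a front to curvature is given by a deterministic matrix $A(e)$, which is positive definite on $e^\perp$. In case (b), $A(e)=D(I-e\otimes e)$ with $D>0$ (see Theorem \ref{thm-mobility}).

\item[(iv)] (Stochastic curvature flow) As $\ep\to0$, the function $u^\ep$ tends to $1$ inside, and to $0$ outside, a random interface with outer normal $n$ and normal velocity
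\begin{equation}\label{law}
-A(n):\nabla n+\dot W(t,n).
\end{equation}
This holds for all times and for arbitrary initial sets, with \eqref{law} understood in the level set sense (see Theorems \ref{thm-flow} and \ref{thm-main}). It is the main result of the paper.

\item[(v)] (Extinction times) In case (b), write $W(t,e)=\sigma B_t$ with a standard Brownian motion $B$. The extinction time of a patch of radius $R$, divided by $R^2$, converges in law to $(2\sigma^2\Gamma)^{-1}$, where $\Gamma$ is a Gamma variable with shape parameter $\frac12+(N-1)D/\sigma^2$ (see Theorem \ref{thm-ext}).
\end{itemize}

Several comments are in order.

\begin{enumerate}
\item Equation \eqref{main} contains no small parameter. Mean curvature flow with white noise forcing has been derived from the Allen--Cahn equation by Funaki \cite{Fu99}, Weber \cite{We10}, Alfaro, Antonopoulou, Karali and Matano \cite{AAKM}, and, past singularities, by Lions and Souganidis \cite{LS19}. In the unscaled variables the noise in these works is small and slowly varying, so the layer stays close to a deterministic wave. Here the profile is random and changes as fast as the reaction acts. The mobility must therefore be found from a random cell problem, and the noise is in general a random function of the normal.

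\item Case (b) puts no restriction on the strength of the reaction. If $k$ is large and $\Theta_n\equiv\frac12$ in \eqref{cubic}, the standing wave is discontinuous, and every partition of space into two phases gives rise to a stationary solution \cite{BFRW,BC99}. There is then no motion by curvature. By (iii) and (iv), arbitrarily rare visits of $\Theta_n$ to extreme values restore it, with a positive mobility. We know of no earlier curvature flow limit in this regime. The same example shows that the non-trapping condition cannot be dropped from (b).

\item A deterministic time periodic $f$ is allowed in case (a). Then $W=0$, and \eqref{law} is an anisotropic curvature flow with a homogenized mobility.

\item We do not treat non-radial kernels when $\sup f_u\ge1$. The obstacle is that we have no control on the second derivatives of $X(t,e)$ in $e$.

\item Several tools are borrowed. The steepness estimates and the squeezing argument go back to \cite{FM77,Ch97,ABC99,Sh06,ShSh}. The martingale approximation is Gordin's \cite{Go69}, and Lemma \ref{lem-anti} uses Erd\H{o}s's antichain argument \cite{Er45}. We pass from local barriers to a global flow in the manner of Barles and Souganidis \cite{BS98}. Absorbing a rough signal by characteristics and by parallel sets is an idea of Lions and Souganidis \cite{LS98}; see also \cite{DLN}.
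\end{enumerate}

We mention some further related work. The deterministic Allen--Cahn equation converges to mean curvature flow past singularities \cite{ESS92}. For autonomous nonlocal equations with smooth standing waves, curvature flows were derived in \cite{DOPT,KS97}. Xu and Zhou \cite{XZ26} recently obtained a direction dependent stochastic curvature flow, locally in time, from an Allen--Cahn equation with nonlinear diffusion and additive noise. For reaction-diffusion equations in one dimension, random fronts were constructed in \cite{Sh04}, and an invariance principle in spatially random media was proved in \cite{No11}. Without an assumption such as (H3), fronts need not exist \cite{Zl17}.

Section \ref{sec-shape} contains deterministic estimates for planar solutions. Random fronts are constructed in Section \ref{sec-front}, and their response to curvature is computed in Section \ref{sec-mobility}. The limiting flow is defined in Section \ref{sec-flow}, and convergence to it is proved in Section \ref{sec-main}. Section \ref{sec-ext} treats extinction times. Appendix \ref{sec-app} lists the comparison principles that we use.

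\section{Uniform width and steepness of planar solutions}\label{sec-shape}

In this section the realization of $f$ is fixed, and only (H2) and (H3) are needed. Put $K=\sup|f_u|$. We consider
\begin{equation}\label{planar}
U_t=j\ast U-U+f(t,U),\quad z\in\R.
\end{equation}
Here $j$ ranges over a family of smooth probability densities with uniformly bounded supports and derivatives, all bounded below by a positive constant on a fixed neighborhood of $0$. For example, let $J_p$ be the density of $p\cdot y$ under $J(y)dy$, where $p\in P:=\{\frac12\le|p|\le2\}$. If $j=J_p$, then $U(t,p\cdot x)$ solves \eqref{main}. No constant below depends on $j$, on the realization, or on the initial time.

Let $m(z)=e^{-\lambda|z|}$, where $\lambda>0$ is small and will be fixed below. Write $|w|_\infty=\sup|w|$ and $\|w\|=\sup|w|/m$. Let $\cA(B)$ be the convex set of non-increasing $C^1$ functions $U_0$ such that
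$$\|U_0-\one_{z<0}\|\le B,\qquad\int(U_0-\one_{z<0})dz=0,\qquad\|U_0'\|<\infty.$$
No uniform bound on $U_0'$ is imposed. For a solution with $U(s,\cdot)\in\cA(B)$, set
$$X(t)=\int(U(t,z)-\one_{z<0})dz,\qquad\Phi(t,z)=U(t,z+X(t)),\qquad g=-U_z\ge0.$$
Then $\int g\,dz=1$, and
$$c(t):=\dot X(t)=\int yj(y)dy+\int f(t,\Phi(t,z))dz.$$
At time $t$, the norm $\|\cdot\|$ is always taken after $X(t)$ has been translated to the origin.

\begin{thm}\label{thm-shape}
Let $U(s,\cdot)\in\cA(B)$. The following hold for $t\ge\tau\ge s$, with constants that may depend on $B$.
\begin{itemize}
\item[\rm(i)] $\Phi(t,\cdot)\in\cA(B')$ for some $B'$, $|c(t)|\le C$, and $|X(t)-X(\tau)|\le C_0(t-\tau)+C$, where $C_0$ is the constant in Proposition \ref{prop-fk}.
\item[\rm(ii)] For every $R$ there is $c_R>0$ such that $g(t,z)\ge c_R$ if $|z-X(t)|\le R$ and $t\ge s+1$.
\item[\rm(iii)] Fix $M>0$. If $w_t=j\ast w-w+hw+G$, where $|h|\le K$ and $h\le-\beta$ for $|z-X(t)|\ge M$, then
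$$\|w(t)\|\le Ce^{-\beta(t-\tau)/2}\|w(\tau)\|+C\int_\tau^te^{-\beta(t-\sigma)/2}\big(|w(\sigma)|_\infty+\|G(\sigma)\|\big)d\sigma.$$
\end{itemize}
\end{thm}

We begin by bounding the width of the interface.

\begin{lem}\label{lem-width}
There is $\kappa=\kappa(B)>0$ such that $g(t,z)\ge\kappa$ whenever $t\ge s+1$ and $U(t,z)\in[\theta_0,\theta_1]$.
\end{lem}

\begin{proof}
By Proposition \ref{prop-fk}(ii), for $t\le s+1+T_0$ the set where $U(t,\cdot)\in[\theta_0,\theta_1]$ lies in a fixed interval. Proposition \ref{prop-fk}(iii), applied to $g$, gives the claim for $t\in[s+1,s+1+T_0]$ and all small $\kappa$.

Suppose that the claim holds at $t'=t-T_0$, but that $U(t,z)\in[\theta_0,\theta_1]$ and $g(t,z)<\kappa$. Let $q$ solve $q'=f(\tau,q)$ with $q(t)=U(t,z)$. By (H2), $q(t')\in[\theta_0+\eta_0,\theta_1-\eta_0]$ for a fixed $\eta_0>0$. Choose $R_0$ so that the jump process in \eqref{fk} stays in $[-R_0,R_0]$ during $[0,T_0]$ with probability at least $\frac12$.

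By Proposition \ref{prop-fk}(iii), the oscillation of $U(t',\cdot)$ on $[z-R,z+R]$ is at most $\kappa/c_R$. Let $\tilde q$ be the solution of the ODE with $\tilde q(t')=U(t',z)$. By \eqref{fk},
$$|U-\tilde q|\le e^{KT_0}\big(\kappa/c_R+o(1)\big)\quad\text{on }[t',t]\times[z-R_0,z+R_0],$$
where $o(1)\to0$ as $R\to\infty$. Evaluating at $(t,z)$ and solving the ODE backward bounds $|q-\tilde q|$ by $e^{KT_0}$ times the same quantity.

Choose first $R$ large and then $\kappa$ small. On the above rectangle we then have $|U-q|\le\eta_0$ and $|f_u(\tau,U)-f_u(\tau,q)|\le1/(4T_0)$. In particular, $g(t',\cdot)\ge\kappa$ on $[z-R_0,z+R_0]$. Now \eqref{fk} and (H3) give $g(t,z)\ge\frac12e^{3/4}\kappa>\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Choose $Y_i(t)$ with $U(t,Y_i(t))=\theta_i$, $i=0,1$. By Lemma \ref{lem-width} and its proof, $Y_0-Y_1$ is bounded. Proposition \ref{prop-fk}(ii) gives
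$$Y_1(t)\le Y_0(\tau)+C_0(t-\tau)+C,\qquad Y_0(t)\ge Y_1(\tau)-C_0(t-\tau)-C.$$
Hence the $C_0$-Lipschitz function $Y(t)=\inf_{\tau\ge s}(Y_0(\tau)+C_0|t-\tau|)$ stays at a bounded distance from $Y_0$ and $Y_1$.

Take $\lambda$, independently of $B$, so small that $\rho=m(z-Y(t))$ satisfies $|\rho_t|+|j\ast\rho-\rho|\le\frac\beta2\rho$. Then $e^{-\beta t/2}\rho$ is a super-solution of the linear equation with any potential that is at most $-\beta$. Write
$$hw=\min(h,-\beta)w+(h+\beta)^+w$$
and treat the last term as a source. This proves (iii) with $Y$ in place of $X$.

The bounded function $w=U-\chi(z-Y(t))$ solves an equation of this type, with a bounded source supported at a bounded distance from $Y(t)$. Therefore $|w|\le C\rho$. It follows that $X-Y$ is bounded, which gives (i) and (iii). Finally, (ii) follows from (i) and Proposition \ref{prop-fk}(iii).
\end{proof}

The linearization of \eqref{planar} at $U$ is
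\begin{equation}\label{lin}
w_t=j\ast w-w+f_u(t,U)w,
\end{equation}
and $g$ is one of its solutions. The barriers of Fife and McLeod \cite{FM77} need only the lower bound on $g$.

\begin{cor}\label{cor-fm}
There are $C_F\ge1$ and $\delta_0>0$, depending on $B$, such that the following hold for $t\ge\tau\ge s+1$.
\begin{itemize}
\item[\rm(i)] Let $\delta,b/\beta\in[0,\delta_0]$. If $0\le u\le1$, $u_t\le j\ast u-u+f(t,u)+b$ and $u(\tau,\cdot)\le U(\tau,\cdot)+\delta$, then
$$u(t,z)\le U\big(t,z-C_F(\delta+b(t-\tau))\big)+\delta e^{-\beta(t-\tau)}+b/\beta.$$
The symmetric lower bound also holds.
\item[\rm(ii)] Bounded solutions of \eqref{lin} satisfy
$$|w(t)|\le|w(\tau)|_\infty\big[C_F(1-e^{-\beta(t-\tau)})g(t)+e^{-\beta(t-\tau)}\big].$$
\end{itemize}
\end{cor}

\begin{proof}
Let $4\delta_0=\min(\theta_0,1-\theta_1)$. Choose $C_F$ so that $\beta C_Fg\ge K+\beta$ wherever $U\in[\theta_0/2,(1+\theta_1)/2]$. Put $\delta(t)=\delta e^{-\beta(t-\tau)}+b/\beta$. Then $U(t,z-\beta C_F\int_\tau^t\delta(\sigma)d\sigma)+\delta(t)$ is a super-solution of the equation with the added constant $b$. On the indicated set this follows from the choice of $C_F$, and elsewhere from (H2). For the same reasons, the bracket in (ii) is a super-solution of \eqref{lin}.
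\end{proof}

From now on $B$ is fixed so that $\cA(B)$ contains the profiles, at all times, of the solutions that start from $\chi$. We call a solution \emph{admissible} if it starts from $\cA(B)$ at an integer time $s$.

By Theorem \ref{thm-shape}(i) and Corollary \ref{cor-fm}(i), two solutions that start at the same time from $\cA(B')$ have positions at a bounded distance from each other forever. Hence there is $C_*$ such that every admissible solution satisfies
\begin{equation}\label{add}
|X(t)-X(i)-X_{i,t}|\le C_*,\quad t\ge i\ge s.
\end{equation}
In particular, $|X_{s,t}-X_{s,i}-X_{i,t}|\le C_*$. Under (H4) it follows that $\bar c$ exists and that $|\E X_{0,n}-n\bar c|\le C_*$.

\section{Existence and diffusive motion of random transition fronts}\label{sec-front}

In the rest of the paper we assume (H1)--(H5). In this section $j=J_p$ with $p\in P$. In case (b) we take $|p|=1$ and recover the other values of $p$ by scaling.

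Let $\cW$ be the space of continuous paths, starting at $0$, with values in the even functions of $C^3(S^{N-1})$. It carries the topology of locally uniform convergence in time. Functions on the sphere are extended to be positively homogeneous of degree one. We say that a function of $(t,z,p)$ belongs to $\cS$ if it and each of its derivatives in $(z,p)$ are bounded in $\|\cdot\|$, uniformly in $t$, in $p\in P$ and in the realization.

\begin{thm}\label{thm-front}
\begin{itemize}
\item[\rm(i)] Almost surely, the profiles of the solutions starting from $\chi$ at time $s$ converge as $s\to-\infty$. The limit $\Phi(t,\cdot;p)\in\cA(B)$ is the profile of a transition front $\Phi(t,p\cdot x-X(t,p);p)$ with $X(0,p)=0$, and $\Phi_z(t,\cdot;p)$ is Lipschitz. The construction commutes with integer time shifts and is even in $p$. Moreover, $\Phi(t,rz;rp)=\Phi(t,z;p)$ and $X(t,rp)=rX(t,p)$ for $r>0$.
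\item[\rm(ii)] In case {\rm(a)}, $\Phi_z,\Phi_p\in\cS$, and each $p$-derivative of $c=X_t$ is uniformly bounded on $P$.
\item[\rm(iii)] The paths $X^\ep(t,\cdot)=\ep X(t/\ep^2,\cdot)$ converge in law in $\cW$ to a centered Brownian motion $W$ with values in $C^\infty(S^{N-1})$. The variance of $W(1,e)$ vanishes if and only if $e$ is trapped.
\end{itemize}
\end{thm}

In case (b) a front steepens exponentially fast while it stands still. The first two lemmas show that it does not stay near any point for long.

\begin{lem}\label{lem-anti}
In case {\rm(b)}, $\PP(|X_{0,n}|\le R)\le C(1+R)n^{-1/2}$ for all $n\ge1$ and $R>0$.
\end{lem}

\begin{proof}
The variables $X_{0,n}$ have bounded means and are not uniformly bounded. Thus there are an integer $L$, a number $x$, and events $E^\pm$ of probability at least $\varpi>0$, determined by the medium on $[0,L)$, such that $X_{0,L}\le x$ on $E^-$ and $X_{0,L}\ge x+4C_*+1$ on $E^+$.

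The law of a block of length $L$ can be written as $\varpi\nu^++\varpi\nu^-+(1-2\varpi)\nu^0$, where $\nu^\pm$ is its law given $E^\pm$. Generate each complete block in $[0,n)$ as follows. Sample from each of the three laws, and declare the block special with probability $2\varpi$. If it is special, let a fair sign choose between the samples from $\nu^+$ and $\nu^-$; otherwise use the sample from $\nu^0$.

Condition on everything except the signs. By \eqref{add}, changing one sign from $-$ to $+$ increases $X_{0,n}$ by at least $1$. The sign vectors for which $X_{0,n}$ lies in a given half-open unit interval therefore form an antichain. By Sperner's theorem they have probability at most $C(1+l)^{-1/2}$, where $l$ is the number of special blocks. Since $l$ is binomial, $\E(1+l)^{-1/2}\le Cn^{-1/2}$.
\end{proof}

Let $\kappa_0=1-\sup f_u$ in case (a), and $\kappa_0=\frac12$ in case (b). We take $\lambda$ so small that $\lambda C_0\le\kappa_0/2$.

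\begin{lem}\label{lem-reg}
There is a stationary ergodic sequence of finite random variables $H_k$, deterministic in case {\rm(a)}, such that every admissible solution with initial time $s$ satisfies
$$\|g(k)\|\le H_k(1+\|g(s)\|)\quad\text{for all integers }k\ge s.$$
For solutions starting from $\chi$, $|g_z(k)|_\infty$ is almost surely bounded independently of $s$.
\end{lem}

\begin{proof}
Put $\cE(\tau,t,z)=\exp\int_\tau^t(f_u(\sigma,U(\sigma,z))-1)d\sigma$. Then
\begin{equation}\label{damp}
g(t,z)=\cE(s,t,z)g(s,z)+\int_s^t\cE(\tau,t,z)(j\ast g)(\tau,z)d\tau.
\end{equation}
By Theorem \ref{thm-shape}(i), $j\ast g=-j'\ast U$ is bounded in $\|\cdot\|$, and
$$m(z-X(\tau))\le Ce^{\kappa_0(t-\tau)/2}m(z-X(t)).$$
For the first assertion it therefore suffices to bound $e^{\kappa_0(k-\tau)}\cE(\tau,k,z)$ by a stationary random variable. In case (a) it is at most $1$, and the resulting bound holds at all real times.

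In case (b), choose $M$ so that $f_u\le0$ when $|z-X(\sigma)|>M$, and put $R=M+C_*+\sup|c|$. Let $\Lambda^n_i$ be the largest number of integers $l\in[i,i+n)$ for which the $X_{i,l}$ lie in a common interval of length $2R$. By \eqref{add}, for every $z$ and every $i\ge s$, the time during $[i,i+n]$ for which $|z-X(\sigma)|\le M$ is at most $\Lambda^n_i$. Counting pairs and using Lemma \ref{lem-anti}, we find
$$\E(\Lambda_0^n)^2\le n+2\sum_{0\le l<l'<n}\PP(|X_{l,l'}|\le2R+C_*)\le Cn^{3/2}.$$
By the law of large numbers,
$$O_k(l):=\inf_{n\ge1}\Big(n+\sum_{1\le i\le l/n}\Lambda^n_{k-in}\Big)=o(l)\quad\text{as }l\to\infty,\text{ almost surely}.$$
This quantity bounds the time spent within distance $M$ of $z$ during $[k-l,k]$. Hence
$$\cE(\tau,t,z)\le\exp\big(-(t-\tau)+KO_k(k-\tau)\big),\quad s\le\tau\le t\le k,$$
which gives the required bound.

The same inequality and \eqref{damp} show that $|g(t)|_\infty\le C'e^{(k-t)/4}$ for $t\le k$ if $U(s,\cdot)=\chi$, where $C'$ is random and independent of $s$. The function $g_z$ satisfies \eqref{damp} with the source $j'\ast g-f_{uu}g^2$, and $\cE(\tau,k,z)\le C'e^{-3(k-\tau)/4}$. Thus $g_z(k)$ is bounded. In case (a) this last step is immediate.
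\end{proof}

The next lemma is a squeezing estimate in which steep profiles slow the contraction down but never undo it.

\begin{lem}\label{lem-contract}
There is a non-increasing function $\vartheta:(0,\infty)\to(0,1)$ with the following property. For almost every medium, every admissible solution and every $\tau\ge s$, there is a positive linear functional $\ell_\tau$ on bounded Borel functions, with $|\ell_\tau(w)|\le C|w|_\infty$ and $\ell_\tau(g(\tau))=1$, such that bounded solutions of \eqref{lin} satisfy
\begin{equation}\label{contract}
|w(t)-\ell_\tau(w(\tau))g(t)|\le C\pi(\tau,t)|w(\tau)|_\infty(1+g(t)),\quad t\ge\tau.
\end{equation}
Here $\pi(\tau,t)=\prod_{k\in\Z\cap[\tau+2,t]}\big(1-\vartheta(\|g(k)\|)\big)$, and $\pi(\tau,t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The last assertion follows from Lemma \ref{lem-reg}, since $H_k$ returns infinitely often to a bounded set. At each time define the seminorm
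$$\cN(w)=\inf\{b-a+4C_F\delta:\ a\le b,\ \delta\ge0,\ ag-\delta\le w\le bg+\delta\}.$$
Given such $a,b,\delta$, write $w=w_1+w_2$ with $ag\le w_1\le bg$ and $|w_2|\le\delta$, and let both parts evolve. The bounds on $w_1$ persist. After a time $t'$, Corollary \ref{cor-fm}(ii) gives $\cN(w_2)\le2C_F\delta(1+e^{-\beta t'})$. So $\cN(w(t))$ is non-increasing for $t\ge\tau+1$.

Consider the step from $k-1$ to $k$, with $\|g(k)\|\le H$. We normalize $w_1$ so that $0\le w_1\le g$. On a fixed window around $X(k-1)$, one of $w_1$ and $g-w_1$ has integral at least $\frac14$; say it is $w_1$. Choose $R$ with $8C_FHe^{-\lambda R}\le1$. By Proposition \ref{prop-fk}(iii), $w_1(k)\ge c_R$ for $|z-X(k)|\le R$. Therefore, on the whole line,
$$w_1(k)\ge\frac{c_R}{H}\big(g(k)-He^{-\lambda R}\big).$$
It follows that $\cN(w_1(k))\le1-c_R/(2H)$. Together with the estimate for $w_2$, this gives $\cN(w(k))\le(1-\vartheta(H))\cN(w(k-1))$. Hence $\cN(w(t))\le C\pi(\tau,t)|w(\tau)|_\infty$.

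If $ag-\delta\le w\le bg+\delta$ at some time after $\tau+1$, then by Corollary \ref{cor-fm}(ii) all limit points of $(w/g)(t,X(t))$ lie in $[a-C_F\delta,b+C_F\delta]$. These intervals can be made arbitrarily short, so the ratio has a limit. We define $\ell_\tau(w(\tau))$ to be this limit. It belongs to each of the intervals, which gives \eqref{contract} and the stated properties.
\end{proof}

In the frame moving with $X(t)$, equation \eqref{lin} reads $\cL w=0$, where
$$\cL w=w_t-cw_z-J_p\ast w+w-f_u(t,\Phi)w.$$

\begin{lem}\label{lem-proj}
Assume {\rm(a)}, and consider admissible solutions with a fixed bound on $\|g(s)\|$. There is $\gamma>0$ such that, if $\cL V=G-a(t)\Phi_z$ and $\int V\,dz=0$, then $a=-\int(G+f_uV)dz$ and
\begin{equation}\label{proj}
\|V(t)\|\le Ce^{-\gamma(t-s)}\|V(s)\|+C\int_s^te^{-\gamma(t-\tau)}\|G(\tau)\|d\tau.
\end{equation}
\end{lem}

\begin{proof}
The formula for $a$ is obtained by integrating in $z$. In case (a), $\|g\|$ is bounded and $\pi$ decays exponentially. Applying Theorem \ref{thm-shape}(iii) to $w-\ell_\tau(w(\tau))g$ turns \eqref{contract} into
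$$\|w(t)-\ell_\tau(w(\tau))g(t)\|\le Ce^{-\gamma(t-\tau)}\|w(\tau)\|.$$
By Duhamel's formula, $V(t)$ is a multiple of $\Phi_z$ plus a remainder bounded by the right side of \eqref{proj}. Since $\int V=0$ and $\int\Phi_z=-1$, the coefficient of $\Phi_z$ is the integral of the remainder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-front}]
(i) Let $U^0,U^1$ be admissible with the same initial time $s$. Let $U^\sigma$ start from $(1-\sigma)U^0(s)+\sigma U^1(s)$. Then $w=\partial_\sigma U^\sigma$ solves \eqref{lin} at $U^\sigma$, and $|w(s)|\le1$. Let $\ell^\sigma$ be its coefficient in \eqref{contract}, and put $\xi(\sigma)=\int_0^\sigma\ell^{\sigma'}d\sigma'$. The $\sigma$-derivative of $U^\sigma(t,z+\xi(\sigma))$ is a translate of $w-\ell^\sigma g^\sigma$. By Lemma \ref{lem-reg}, all the corresponding products $\pi(s,t)$ are bounded by
$$\bar\pi=\prod_{k\in\Z\cap[s+2,t]}\Big(1-\vartheta\big(H_k(1+\|g^0(s)\|+\|g^1(s)\|)\big)\Big).$$
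Integrate \eqref{contract} over $|z-X^0(t)|\le R$, and use Theorem \ref{thm-shape}(i) outside this window. Since $\int g^\sigma=1$, we obtain
$$\|U^1(t,\cdot+\xi(1))-U^0(t,\cdot)\|_{L^1}\le C\bar\pi(1+R)+Ce^{-\lambda R}.$$
Optimizing in $R$ gives
\begin{equation}\label{memory}
|X^1(t)-X^0(t)-\xi(1)|+\|\Phi^1(t)-\Phi^0(t)\|_{L^1}\le C\sqrt{\bar\pi}.
\end{equation}

Let $s\to-\infty$ along a sequence on which $H_s$ is bounded. Take $U^0(s)=\chi$, and let $U^1(s)$ be the profile of any solution started earlier from $\chi$. Then $\bar\pi\to0$ for fixed $t$, uniformly in that earlier starting time. Thus the profiles form a Cauchy family in $L^1$, and the speeds $c=\int f(t,\Phi)dz$ converge as well. By Theorem \ref{thm-shape} and Lemma \ref{lem-reg}, the limit is a transition front with the stated regularity. It is even in $p$ because $J_{-p}=J_p$.

For homogeneity in case (a), let $r<1$ and $p,rp\in P$. Then $\Phi(t,z/r;p)$ is a global profile for the kernel $J_{rp}$, with values in $\cA(B)$ and with $\|\Phi_z\|$ bounded. By \eqref{memory} it equals $\Phi(t,z;rp)$. Homogeneity then extends $\Phi$ and $X$ to all $p\ne0$.

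(ii) It suffices to prove the bounds, uniformly in $s$, for the solutions starting from $\chi$. These are smooth in $(z,p)$. In the fixed frame, $y=\partial_z^kU$ satisfies $y_t=(f_u-1)y+F$. Once the derivatives in the convolution are put on $j$, the source $F$ contains only derivatives of lower order. As in \eqref{damp}, induction on $k$ bounds $\|y\|$ for $k\ge1$.

Now use induction on the order of a multi-index $\alpha\ne0$. The function $V=\partial_p^\alpha\Phi$ satisfies
$$\cL V=G_\alpha+(\partial_p^\alpha c)\Phi_z,\qquad\int V\,dz=0,\qquad V(s)=0.$$
Here $G_\alpha$ involves only $p$-derivatives of $\Phi$ and $c$ of lower order, together with their $z$-derivatives. So all $z$-derivatives of $G_\alpha$ are bounded in $\|\cdot\|$. Lemma \ref{lem-proj} bounds $\|V\|$ and $\partial_p^\alpha c$, and the preceding argument then bounds the $z$-derivatives of $V$.

(iii) Let $\cF_k$ be generated by the medium before time $k$. By stationarity and \eqref{add}, $\E X(n)=n\bar c=0$. Let $X'$ be the position of the front in a medium with the same future after time $0$ and an independent past. By \eqref{add} and \eqref{memory}, $X(n)-X'(n)$ is bounded and converges almost surely. In case (a), $|c(t)-c'(t)|$ decays exponentially. By (ii) and interpolation, so do its $p$-derivatives. Since $\E[X'(n)|\cF_0]=0$, the limit
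$$R_0=\lim_{n\to\infty}\E[X(n)|\cF_0]$$
exists and is bounded in each $C^l(S^{N-1})$ by a deterministic constant.

Let $R_k$ be the shift of $R_0$ by $k$. Then $M_k=X(k)+R_k=\lim_n\E[X(n)|\cF_k]$ is a martingale. Its increments are stationary, ergodic and bounded in every Sobolev space $H^l(S^{N-1})$. The invariance principle for such martingales \cite{Bi99} applies to each finite dimensional projection. Doob's inequality makes the remaining part uniformly small in $H^l$. This proves the convergence. Finally, $X_{0,n}(e)-M_n(e)$ is bounded, and $M_n(e)$ is bounded if and only if its increments vanish.
\end{proof}

\section{Effective mobility of random transition fronts}\label{sec-mobility}

In this section $\Phi$, $X$ and $c$ refer to the fronts of Theorem \ref{thm-front}.

In case (a), a curved front leaves an error of first order in the curvature. It is described by the symmetric matrix $G\in\cS$ defined by
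\begin{equation}\label{G}
G:Q=c_p\cdot Q\Phi_p+\int J(y)\Big[\tfrac12(y\cdot Qy)\Phi_z-y\cdot Q\Phi_p\Big](t,z-p\cdot y;p)\,dy
\end{equation}
for symmetric matrices $Q$.

In case (b), curvature acts by tilting the kernel. Let $j_0=J_e$, and for small $|\alpha|$ let
$$j_\alpha(y)=(1-\alpha y/2)j_0(y).$$
These kernels form a family of the kind considered in Section \ref{sec-shape}. Let $U^\alpha$ solve \eqref{planar} with $j=j_\alpha$ and $U^\alpha(0,\cdot)=\Phi(0,\cdot)$, and denote its position by $X_\alpha$.

\begin{thm}\label{thm-mobility}
\begin{itemize}
\item[\rm(i)] In case {\rm(a)} there is a unique pair of matrix functions $V\in\cS$ and $a(t,p)$, defined for all $t\in\R$, such that
\begin{equation}\label{cell}
\cL V=G-a\Phi_z,\qquad\int V\,dz=0.
\end{equation}
The matrix $A(p)=\E\int_0^1a(t,p)dt$ is smooth, even and homogeneous of degree zero. It satisfies $A(p)p=0$ and is positive definite on $p^\perp$. Put $\bar a_T(t,p)=T^{-1}\int_t^{t+T}a(\tau,p)d\tau$. There are numbers $e_T$, tending to $0$ as $T\to\infty$, such that almost surely
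\begin{equation}\label{avg-a}
\ep^2\int_0^{t/\ep^2}\sup_{P}|\bar a_T(\tau,\cdot)-A|\,d\tau\to te_T\quad\text{as }\ep\to0.
\end{equation}
\item[\rm(ii)] In case {\rm(b)} there is a deterministic $D>0$ such that, for every $\kappa\in\R$, almost surely
\begin{equation}\label{avg-b}
\mu_\kappa^\ep(t):=\ep\,(X_{\ep\kappa}-X)(t/\ep^2)+\kappa Dt\to0
\end{equation}
locally uniformly in $t\ge0$. In this case we set $A(p)=D(I-p\otimes p/|p|^2)$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-mobility}{\rm(i)}]
Solve $\cL w=G$ with $w(s)=0$, and put $V=w+(\int w\,dz)\Phi_z$. This solves \eqref{cell} for $t\ge s$. The induction used for Theorem \ref{thm-front}(ii) bounds all derivatives of $V$ and $a$ in $(z,p)$, uniformly in $s$. By \eqref{proj} there is a limit as $s\to-\infty$, and it is the only solution bounded in $\|\cdot\|$.

Uniqueness shows that $a$ commutes with integer shifts and is even in $p$. It also shows that $a$ is homogeneous of degree zero, since $G(t,rz;rp)=r^{-1}G(t,z;p)$. Birkhoff's theorem gives \eqref{avg-a} with $e_T=\E\int_0^1\sup_P|\bar a_T-A|d\tau$. The mean ergodic theorem and equicontinuity in $p$ give $e_T\to0$.

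\emph{The normal direction.} Define
$$\mathbf Bw=c_pw-\int J(y)\,y\,w(z-p\cdot y)dy.$$
Differentiating the equation for $\Phi$ in $p$ gives $\cL\Phi_p=\mathbf B\Phi_z$. Homogeneity gives $p\cdot\Phi_p=-z\Phi_z$ and $p\cdot c_p=c$. Consequently,
$$2Gp=-z\mathbf B\Phi_z+c\Phi_p-\int J(y)(p\cdot y)\Phi_p(z-p\cdot y)dy=-\cL(z\Phi_p).$$
Hence $Vp+\frac12z\Phi_p+(\int_0^tap\,d\tau)\Phi_z$ is annihilated by $\cL$, and it stays bounded by Corollary \ref{cor-fm}(ii). Evaluating at $z=0$ shows that $\int_0^tap\,d\tau$ is bounded. Thus $A(p)p=0$.

\emph{The tangential directions.} Let $p$ and $\xi$ be orthogonal unit vectors. Put
$$z=p\cdot x-X(t,p),\qquad\eta=\xi\cdot(x-X_p(t,p)),$$
and write $B_1=\xi\cdot\mathbf B$ and $B_2w=\int J(y)(\xi\cdot y)^2w(z-p\cdot y)dy$. Let $\mathbb L$ be the linearization of \eqref{main} at the front, in $\R^N$. For functions $w(t,z)$,
$$\mathbb Lw=\cL w,\qquad\mathbb L(\eta w)=\eta\cL w-B_1w,\qquad\mathbb L(\eta^2w)=\eta^2\cL w-2\eta B_1w-B_2w.$$
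The solutions $k_i$ of $\mathbb Lk_i=0$ with $k_i=\eta^i\Phi_z$ at $t=0$ are therefore
$$k_0=\Phi_z,\qquad k_1=\eta\Phi_z+h,\qquad k_2=\eta^2\Phi_z+2\eta h+2b.$$
Here $h(t,z)$ and $b(t,z)$ vanish at $t=0$ and solve $\cL h=B_1\Phi_z$ and $\cL b=B_1h+\frac12B_2\Phi_z$.

By \eqref{contract}, $h=\xi\cdot\Phi_p-\alpha\Phi_z+O(e^{-\gamma t})$ with a bounded constant $\alpha$. Since $\xi\cdot G\xi=B_1(\xi\cdot\Phi_p)+\frac12B_2\Phi_z$, the function
$$b-\xi\cdot V\xi-\Phi_z\int_0^t\xi\cdot a\xi\,d\tau+\alpha\,\xi\cdot\Phi_p$$
has bounded initial value, and its image under $\cL$ is $O(e^{-\gamma t})$. It is therefore bounded, so that
\begin{equation}\label{second}
b(t,0)=\Phi_z(t,0)\int_0^t\xi\cdot a\xi\,d\tau+O(1).
\end{equation}

In the moving frame write $g=-\Phi_z>0$, and let $M=k_1/k_0$. By comparison, $k_2-2\theta k_1+\theta^2k_0\le0$ for every real $\theta$. Taking $\theta=M$ gives
$$0\le\mathcal V:=-k_2-gM^2=-2b-h^2/g\le-2b.$$
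Thus $\mathcal V$ depends only on $(t,z)$ and is bounded on finite time intervals. From $\mathbb Lg=\mathbb L(gM)=0$ we compute
$$\cL\mathcal V=\int J(y)g(t,z-p\cdot y)\big(M(t,x-y)-M(t,x)\big)^2dy.$$
The difference in parentheses is $-\xi\cdot y$ plus a function of $p\cdot y$. Restrict the integral to a small ball on which $J$ is bounded below, and use the reflection in $\xi^\perp$. With Theorem \ref{thm-shape}(ii), this gives $\cL\mathcal V\ge c_R'g\one_{|z|\le R}$ for every $R$, with $c_R'>0$.

For large $R$ we have $\ell_\tau(g\one_{|z|\le R})\ge1-Ce^{-\lambda R}\ge\frac12$. Duhamel's formula and \eqref{contract} then yield $\mathcal V(t,0)\ge c't-C$ with $c'>0$. Comparing with \eqref{second}, we conclude that $\xi\cdot A(p)\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mobility}{\rm(ii)}]
Let $U(t,z)=\Phi(t,z-X(t))$. The function
\begin{equation}\label{j2}
\omega(z)=\int_z^\infty yj_0(y)dy
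\end{equation}
is nonnegative, compactly supported and positive near $0$. With $F=\frac12\omega\ast g$, we have $j_\alpha\ast U=j_0\ast U-\alpha F$. The function $F$ is uniformly bounded, even though $g$ need not be. Define
\begin{equation}\label{D}
D=\E\int_0^1\ell_\tau(F(\tau))d\tau.
\end{equation}
At a given time, $F$ dominates a positive random multiple of $g\one_{|z-X|\le R}$ for every $R$. Since $\|g(\tau)\|<\infty$, the value of $\ell_\tau$ on the latter function tends to $1$ as $R\to\infty$. Hence $0<D<\infty$.

Let $w^0$ solve \eqref{lin} with the added source $F$ and with $w^0(0)=0$. By \eqref{contract},
$$\Big|w^0(T)-g(T)\int_0^T\ell_\tau(F(\tau))d\tau\Big|\le C(1+g(T))\int_0^T\pi(\tau,T)d\tau.$$
We have $\E\pi(\tau,T)\to0$ as $T-\tau\to\infty$, and the law of $|g(T)|_\infty$ does not depend on the integer $T$. By the ergodic theorem, $T^{-1}|w^0(T)-DTg(T)|_\infty\to0$ in probability.

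Fix $\eta\in(0,1)$. Choose an integer $T$ and then a number $H$, both large, so that the event
$$|w^0(T)-DTg(T)|_\infty\le\eta T/4,\qquad|g_z(T)|_\infty\le H$$
has probability at least $1-\eta$. Call the block $[kT,(k+1)T]$ good if the shift of this event by $kT$ occurs. We claim that, for all small $|\alpha|$,
\begin{equation}\label{block}
U^\alpha(kT,z)\le U(kT,z-\xi_k)+\eta T|\alpha|,
\end{equation}
where $\xi_0=0$ and
$$\xi_{k+1}-\xi_k=\begin{cases}-\alpha DT+C_F\eta T|\alpha|&\text{on good blocks},\\ CT|\alpha|&\text{on the others}.\end{cases}$$

On any block, $U^\alpha$ solves the untilted equation up to an error $C|\alpha|$. Corollary \ref{cor-fm}(i) therefore propagates \eqref{block} with the second increment, provided $T$ is large in terms of $\eta$.

On a good block, translate so that $\xi_k=0$, and consider the solution of the tilted equation that starts from $U(kT,\cdot)+\eta T|\alpha|$. It lies above $U^\alpha$. By Gronwall's inequality it equals $U+w+O(\alpha^2)$, with a constant depending only on $T$. Here $w$ solves \eqref{lin} with source $-\alpha F$ and initial value $\eta T|\alpha|$. At the end of the block, Corollary \ref{cor-fm}(ii) gives
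$$w\le(-\alpha DT+C_F\eta T|\alpha|)g+\tfrac12\eta T|\alpha|.$$
Since $|g_z|\le H$ at that time, Taylor's formula gives \eqref{block} with the first increment. This proves the claim.

By Theorem \ref{thm-shape}(i), \eqref{block} implies $X_\alpha(kT)\le X(kT)+\xi_k+C$. The lower bound is symmetric. Almost surely, the limiting frequency of blocks that are not good is at most $\eta$. Taking $\alpha=\ep\kappa$, we obtain $\limsup_{\ep\to0}\sup_{[0,t]}|\mu_\kappa^\ep|\le C\eta|\kappa|t$. Since $\eta$ is arbitrary, \eqref{avg-b} follows.
\end{proof}

\section{Well-posedness of the limiting curvature flow}\label{sec-flow}

We represent the region occupied by the state $1$ as $\{v<0\}$. The level set form of \eqref{law} is then
\begin{equation}\label{lse}
v_t+W_t(t,\nabla v)=A(\nabla v):\nabla^2v,\qquad v(0,\cdot)=v_0.
\end{equation}
In this section $W\in\cW$ is an arbitrary path, and $v_0$ is bounded and Lipschitz. If $W$ is smooth, \eqref{lse} has a unique viscosity solution $v[W]$ (see Proposition \ref{prop-lse}).

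\begin{thm}\label{thm-flow}
For smooth $W^1,W^2\in\cW$ and $t_*>0$,
$$\sup_{[0,t_*]\times\R^N}|v[W^1]-v[W^2]|\le C_N\operatorname{Lip}(v_0)\sup_{t\le t_*}\|W^1(t)-W^2(t)\|_{C^2(S^{N-1})}.$$
Hence $W\mapsto v[W]$ has a unique continuous extension to $\cW$, which satisfies the same estimate.
\end{thm}

We take this extension as the definition of the flow \eqref{law}. We shall use the following elementary fact. There is $C_N$ such that, if $Z$ is even and $C_N\|Z\|_{C^2(S^{N-1})}\le\varrho$, then $h(p)=\varrho|p|+Z(p)$ is the support function of a centrally symmetric convex body $\cK$. This body lies between the balls of radii $\varrho/2$ and $2\varrho$, and its radii of curvature belong to $[\varrho/2,2\varrho]$. Its boundary point with outer normal $p$ is $\nabla h(p)$.

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Write $v^i=v[W^i]$ and $\varrho=C_N\sup_{t\le t_*}\|W^1-W^2\|_{C^2}$. Let $\cK(t)$ have the support function $h=\varrho|p|+W^1-W^2$. We show that
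$$\tilde v(t,x)=\min_{k\in\cK(t)}v^2(t,x-k)$$
is a super-solution of the equation driven by $W^1$.

Let $\tilde v-\phi$ have a local minimum $0$ at $(t_0,x_0)$, let $k_0$ be a minimizer there, and put $p=\nabla\phi(t_0,x_0)$. For $k\in\cK(t_0)$ near $k_0$ we have $\phi(t_0,x_0-k_0+k)\le\phi(t_0,x_0)$. If $p\ne0$, it follows that $k_0=\nabla_ph(t_0,p)$, and we set $k(t)=\nabla_ph(t,p)$. If $p=0$, let $k(t)\in\cK(t)$ be any smooth curve through $k_0$.

In both cases $v^2(t,y)-\phi(t,y+k(t))$ has a local minimum at $(t_0,x_0-k_0)$. Since $p\cdot k'=W^1_t(t_0,p)-W^2_t(t_0,p)$, the super-solution inequality for $v^2$ is the required one for $\tilde v$. By comparison, $v^1-\varrho\operatorname{Lip}(v_0)\le\tilde v\le v^2$. It remains to exchange $W^1$ and $W^2$.
\end{proof}

\section{Convergence to the stochastic curvature flow}\label{sec-main}

We now come to the main result. The function $u^\ep(t,x)=u(t/\ep^2,x/\ep)$ solves
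$$\cP u^\ep:=\ep^2u^\ep_t-\int J(y)u^\ep(t,x-\ep y)dy+u^\ep-f(t/\ep^2,u^\ep)=0.$$

\begin{thm}\label{thm-main}
Assume {\rm(H1)--(H5)}, and let $v_0$ be bounded and Lipschitz. Let the Borel initial data $u^\ep(0,\cdot)$ take values in $[0,1]$. Suppose that, for every $\eta>0$, they tend uniformly to $1$ on $\{v_0\le-\eta\}$ and to $0$ on $\{v_0\ge\eta\}$. Let $X^\ep$ and $W$ be as in Theorem \ref{thm-front}, let $A$ be as in Theorem \ref{thm-mobility}, and put $v^\ep=v[X^\ep]$. Then the following hold for all $t_*,\eta>0$.
\begin{itemize}
\item[\rm(i)] $v^\ep\to v[W]$ in law, for the uniform norm on $[0,t_*]\times\R^N$.
\item[\rm(ii)] With probability tending to $1$ as $\ep\to0$, throughout $[0,t_*]\times\R^N$,
$$u^\ep\ge1-\eta\ \text{ on }\{v^\ep\le-\eta\},\qquad u^\ep\le\eta\ \text{ on }\{v^\ep\ge\eta\}.$$
\item[\rm(iii)] If $\{v[W]=0\}$ is almost surely Lebesgue null, then $u^\ep\to\one_{v[W]<0}$ in law in $L^1_{\rm loc}([0,\infty)\times\R^N)$.
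\end{itemize}
\end{thm}

The hypothesis in (iii) holds with $v_0$ replaced by $v_0-l$, for all but countably many $l$. Indeed, the sets $\{v[W]=l\}$ are disjoint.

Most of the proof is deterministic. Fix a sequence $\ep=\ep_n\to0$ and realizations $f_n$ for which the constructions of Sections \ref{sec-front} and \ref{sec-mobility} are valid. Write $X^n$ for the corresponding paths $X^{\ep_n}$. We call the sequence \emph{regular} if $X^n$ converges in $\cW$ to some path, again denoted by $W$, and if one of the following holds along it:
\begin{itemize}
\item in case (a), \eqref{avg-a} for all positive integers $T$ and $t$;
\item in case (b), \eqref{avg-b} for all rational $\kappa$.
\end{itemize}
Let $u^n$ be solutions with values in $[0,1]$ along a regular sequence. A point of $[0,\infty)\times\R^N$ is \emph{vacant} if $u^n\to0$ uniformly in a relative neighborhood of it. The other points form a closed set $\Sigma$, with time sections $\Sigma(t)$.

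The first step is an avoidance principle for hypersurfaces that follow the noise $X^n$ exactly.

\begin{lem}\label{lem-avoid}
Let $O\Subset O'$ be open balls and $0\le t_1<t_2$. Let $S^n$ be continuous on $[t_1,t_2]\times O'$, uniformly Lipschitz in $x$, and uniformly convergent to $S$. Suppose that, for some $\eta>0$, the following hold on $\{|S^n|\le\eta\}$.
\begin{itemize}
\item $S^n$ is Lipschitz in $t$, and $\nabla S^n\in P$.
\item The spatial derivatives of $S^n$ up to order three, and those of
$$r^n:=S^n_t+X^n_t(t,\nabla S^n)$$
from order zero to order two, are bounded uniformly in $n$.
\item In case {\rm(a)}, $r^n-A(\nabla S^n):\nabla^2S^n\le-\eta$.
\item In case {\rm(b)}, $S^n=d(x)-\zeta^n(t)$ with $|\nabla d|=1$, and there is a rational $\kappa$ with $\Delta d\ge\kappa$ and $r^n\le D\kappa-\eta$.
\end{itemize}
Suppose also that $u^n(t_1,\cdot)\to0$ uniformly near $\bar O\cap\{S(t_1,\cdot)\ge0\}$, and that all points of $[t_1,t_2]\times\partial O$ with $S\ge0$ are vacant. Then $u^n\to0$ uniformly on $([t_1,t_2]\times\bar O)\cap\{S\ge-\eta_1\}$ for some $\eta_1>0$.
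\end{lem}

\begin{proof}
By compactness, the last two hypotheses remain true with $S\ge-6\eta_1$ in place of $S\ge0$, for some $\eta_1\in(0,\eta/8)$. Write $\tau=t/\ep^2$. We will define $\mu(t)$, with $|\mu|\le\eta_1$ for large $n$, and set
$$\tilde S=S^n+3\eta_1-\mu(t),\qquad z=\tilde S/\ep.$$

\emph{Step 1: the layer in case {\rm(a)}.} Put $p=\nabla S^n$ and $Q=\nabla^2S^n$. Let
$$\mu(t)=C\int_0^t\sup_P|\bar a_T(\sigma/\ep^2,\cdot)-A|\,d\sigma,$$
where $C$ is so large that $|(\bar a_T-A):Q|\le\mu'$. By \eqref{avg-a}, we can fix $T$ so that $\mu\le\eta_1$ for large $n$. The function
$$\tilde V=V+\Phi_z\int_0^\tau(a-\bar a_T)d\tau'$$
belongs to $\cS$, with bounds depending on $T$, and $\cL\tilde V=G-\bar a_T\Phi_z$. Define
$$\Psi=\Phi(\tau,z;p)+\ep\tilde V(\tau,z;p):Q.$$
Since $X^n_t=\ep^{-1}c(\tau,\cdot)$, the definition of $r^n$ gives
$$\ep^2z_t=-c+\ep(r^n-\mu'),\qquad\ep^2p_t=-\ep Qc_p+O(\ep^2),\qquad\ep^2Q_t=O(\ep).$$
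At the point $x-\ep y$, with $y\in\operatorname{supp}J$, the values of $z$, $p$ and $Q$ are
$$z-p\cdot y+\tfrac\ep2y\cdot Qy+O(\ep^2),\qquad p-\ep Qy+O(\ep^2),\qquad Q+O(\ep).$$
Expand $\cP(\Psi+\ep\delta)$, where $\delta>0$ is a constant. The terms of order one cancel by the equation for $\Phi$. By \eqref{G}, what remains is
\begin{align*}
\cP(\Psi+\ep\delta)&=\ep\big[(r^n-\mu')\Phi_z-G:Q+\cL\tilde V:Q-\delta f_u(\tau,\Phi)\big]+O(\ep^2)\\
&=\ep\big[(r^n-\mu'-\bar a_T:Q)\Phi_z-\delta f_u(\tau,\Phi)\big]+O(\ep^2).
\end{align*}
Therefore
\begin{equation}\label{res}
\cP(\Psi+\ep\delta)\ge\ep\big[\eta|\Phi_z|-\delta f_u(\tau,\Phi)\big]-C\ep^2.
\end{equation}

\emph{Step 2: the layer in case {\rm(b)}.} Let $\mu=\mu^\ep_\kappa$. In this case let $\Phi$ denote the profile of $U^{\ep\kappa}$, and put
$$\Psi=\Phi(\tau,z)=U^{\ep\kappa}\big(\tau,(d(x)-\xi(t))/\ep\big),\qquad\xi=\zeta^n-X^n+\kappa Dt-3\eta_1.$$
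Then $\xi'=D\kappa-r^n\ge\eta$. We claim that
\begin{equation}\label{tilt}
\int J(y)\,U\Big(z+\frac{d(x-\ep y)-d(x)}{\ep}\Big)dy=(j_{\ep\Delta d(x)}\ast U)(z)+O(\ep^2),
\end{equation}
uniformly over non-increasing functions $U$ with values in $[0,1]$. It suffices to consider step functions. Use coordinates $y=(y_1,y')$ with first axis $\nabla d(x)$, so that $Q=\nabla^2d(x)$ acts only on $y'$. Within $\operatorname{supp}J$, the set where $d(x)-d(x-\ep y)>\ep b$ has the form
$$\{y_1>b+\tfrac\ep2y'\cdot Qy'+O(\ep^2)\}.$$
Since $J$ is radial, $y_2\partial_1J=y_1\partial_2J$. An integration by parts then shows that $\int J(b,y')y_2^2dy'$ is the function $\omega(b)$ of \eqref{j2}. The mass of the above set is thus
$$\int_b^\infty j_0-\tfrac\ep2\Delta d(x)\,\omega(b)+O(\ep^2)=\int_b^\infty j_{\ep\Delta d(x)}+O(\ep^2).$$
This proves \eqref{tilt}. Since $\omega\ge0$, the function $j_\alpha\ast U$ is non-increasing in $\alpha$. Using $\Delta d\ge\kappa$ and $\xi'\ge\eta$, we obtain \eqref{res} again. No upper bound on $|\Phi_z|$ has been used.

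\emph{Step 3: the super-solution.} Let $\psi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-\eta/4,\eta/4]$ and supported in $(-\eta/2,\eta/2)$. Set
$$\bar u=\psi(\tilde S)\Psi+(1-\psi(\tilde S))\one_{\tilde S<0}+\ep\delta.$$
By Theorem \ref{thm-shape}(ii), we can fix $\delta$ so that, for $\tau\ge1$, $\eta|\Phi_z|\ge(K+\beta)\delta$ wherever $\Phi\in[\theta_0,\theta_1]$. The bracket in \eqref{res} is then at least $\beta\delta$ everywhere. Hence $\cP\bar u>0$ on $\{|\tilde S|\le\eta/8\}$ for large $n$.

Near a point with $|\tilde S|\ge\eta/8$, the function $\bar u$ differs from the constant $\one_{\tilde S<0}+\ep\delta$ by $O(e^{-c'/\ep})$, for some $c'>0$. Also $\ep^2\bar u_t\ge-Ce^{-c'/\ep}$ there; in case (b) the term containing $\Phi_z$ is nonnegative. By (H2), $\cP\bar u>0$ at these points too.

For large $n$ we also have $\bar u\ge\ep\delta/2$ everywhere. This is clear in case (b). In case (a), $\Phi$ is bounded away from zero for bounded $z$, while $\tilde V$ is small for large $|z|$. Finally, $\bar u\ge1$ where $S\le-5\eta_1$, and $\bar u\to0$ uniformly where $S\ge-\eta_1$.

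\emph{Step 4: comparison.} Let $t_1'=t_1+\ep^{3/2}$. Consider the points of $\{t_1'\}\times\bar O$, and the points with $t\in[t_1',t_2]$ that lie within distance $C\ep$ of $\partial O$. At those with $S\le-5\eta_1$ we have $u^n\le1\le\bar u$. At any other such point $(t,x)$, the hypotheses give $u^n(t-\ep^{3/2},\cdot)\le\theta_0$ on a ball of fixed radius $\rho_0$ around $x$. By Proposition \ref{prop-fk}(ii),
$$u^n(t,x)\le e^{-\beta\ep^{-1/2}}+e^{C_0\ep^{-1/2}-\rho_0/\ep}\le\ep\delta/2\le\bar u(t,x).$$
Hence $u^n\le\bar u$ on $[t_1',t_2]\times\bar O$. On $[t_1,t_1']$ the conclusion follows directly from Proposition \ref{prop-fk}(ii).
\end{proof}

The second step replaces the rough path by a smooth one, at the cost of enlarging $\Sigma$ slightly.

\begin{lem}\label{lem-path}
If $u^n(0,\cdot)\to0$ locally uniformly in $\{v_0>0\}$, then $\Sigma\subset\{v[W]\le0\}$.
\end{lem}

\begin{proof}
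Fix $t_*,\varrho>0$. Choose a smooth $\bar W\in\cW$ with $C_N\|W-\bar W\|_{C^2}<\varrho$ on $[0,t_*]$. In case (b), take it independent of the direction. Let $\cK(t)$ have the support function $h=\varrho|p|+\bar W-W$, and define $h^n$ and $\cK^n(t)$ in the same way with $X^n$ in place of $W$. Put
$$\hat\Sigma(t)=\Sigma(t)+\cK(t).$$
The set $\hat\Sigma$ is closed. We show that $-\one_{\hat\Sigma}$ is a super-solution of \eqref{lse} for the path $\bar W$.

\emph{Step 1: finite speed.} We claim that there is $C_\varrho$ with the following property. If $u^n(t_1,\cdot)\to0$ uniformly near $\bar B(x_0,\rho)+\cK(t_1)$, then $x_0\notin\hat\Sigma(t)$ for $t_1<t<t_1+\rho/C_\varrho$. If $t_1=0$, this also holds at $t=0$.

Let $S^n(t,\cdot)$ be the signed distance, positive inside, to the boundary of
$$\bar B\big(x_0,\rho-C_\varrho(t-t_1)\big)+\cK^n(t).$$
The radii of curvature of this body are at least $\varrho/2$. So on $\{|S^n|\le\varrho/4\}$ the function $S^n$ is bounded in $C^3$, and $|\nabla^2S^n|\le C/\varrho$. Its time derivative is that of the support function, evaluated at the normal. Therefore $r^n=-C_\varrho+\bar W_t(t,\nabla S^n)$. In case (b) the body is a ball, and $S^n$ has the required form. For large $C_\varrho$, Lemma \ref{lem-avoid} applies with a large ball $O$. It shows that the points of $x_0+\cK(t)$ are vacant. Since $\cK(t)$ is symmetric, the claim follows.

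The hypothesis of the claim holds whenever $\hat\Sigma(t_1)$ misses $\bar B(x_0,\rho)$. Taking $t_1=0$ and using the assumption on the initial data, we also find
\begin{equation}\label{initial}
\hat\Sigma(0)\subset\{v_0\le\varrho\operatorname{Lip}(v_0)\}.
\end{equation}

Now let $-\one_{\hat\Sigma}-\phi$ have a local minimum at $(t_0,x_0)$, where $0<t_0<t_*$ and $\phi(t_0,x_0)=0$. Only the case $x_0\in\hat\Sigma(t_0)$ needs proof. In that case $\phi\le0$ on $\hat\Sigma$ near $(t_0,x_0)$. Put $p_0=\nabla\phi(t_0,x_0)$.

\emph{Step 2: the case $p_0=0$.} The set $\hat\Sigma(t_0)$ contains a ball of radius $\varrho/2$ whose closure contains $x_0$. Thus the quadratic form $\nabla^2\phi(t_0,x_0)$ is nonpositive on a half-space, and hence everywhere. It remains to show that $\phi_t(t_0,x_0)\ge0$. Otherwise $\phi(t_1,\cdot)>0$ on a ball of radius $c'\sqrt{t_0-t_1}$ around $x_0$, for all $t_1$ slightly less than $t_0$. Step 1 then gives $x_0\notin\hat\Sigma(t_0)$, a contradiction.

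\emph{Step 3: the case $p_0\ne0$.} Normalize $|p_0|=1$, and suppose for contradiction that
\begin{equation}\label{strict}
\phi_t+\bar W_t(t_0,p_0)-A(p_0):\nabla^2\phi<0\quad\text{at }(t_0,x_0).
\end{equation}
We may assume that $\phi=d(x)-\zeta(t)$, where $d$ is a smooth signed distance function near $x_0$, and that for some $\gamma>0$,
\begin{equation}\label{contact}
\phi\le-\gamma(|x-x_0|^2+|t-t_0|^2)\quad\text{on }\hat\Sigma\text{ near }(t_0,x_0).
\end{equation}
To see this, write $\{\phi=0\}$ locally as a graph over $\R\times p_0^\perp$. Choose $d$ with $d(x_0)=0$ and $\nabla d(x_0)=p_0$, and with the tangential Hessian of $\phi$ lowered by a small multiple of the identity. Choose $\zeta=-\phi_t(t_0,x_0)(t-t_0)+M(t-t_0)^2$ with $M$ large. Taylor's formula gives \eqref{contact}, and \eqref{strict} is preserved because $A(p_0)p_0=0$. Extend $d$ smoothly to $\R^N$ with bounded derivatives and with $|\nabla d-p_0|\le\frac14$.

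Let $k(t)=\nabla_ph(t,p_0)$. Write $x_0=y_0+k_0$ with $y_0\in\Sigma(t_0)$ and $k_0\in\cK(t_0)$. Since $\phi(t_0,\cdot)\le0$ on $y_0+\cK(t_0)$ near $x_0$, we have $k_0=k(t_0)$. Define
$$Z^n(t,p)=h^n(t_0,p)-h^n(t,p),\qquad\Xi^n_t(x)=x-k_0+\nabla_pZ^n(t,\nabla d(x)).$$
For $t$ near $t_0$ and $n$ large, $Z^n$ is small in $C^3$. So $\Xi^n_t$ is a $C^2$ diffeomorphism with uniform bounds. Define $S^n$ by
$$S^n(t,\Xi^n_t(x))=\phi(t,x).$$
Homogeneity gives $\nabla_p^2Z^n(t,p)p=0$ and $p\cdot\nabla_pZ^n=Z^n$. Differentiating the definition of $S^n$, we therefore find at the point $\Xi^n_t(x)$ that
$$\nabla S^n=\nabla d,\qquad\nabla^2S^n=\nabla^2d\,(I+\nabla_p^2Z^n\,\nabla^2d)^{-1},\qquad r^n=\phi_t+\bar W_t(t,\nabla d),$$
where the right sides are evaluated at $(t,x)$. In case (b), $Z^n=Z^n(t)|p|$ and $S^n(t,y)=d(y+k_0)-\zeta(t)-Z^n(t)$ locally. By \eqref{strict}, the $S^n$ satisfy the listed hypotheses of Lemma \ref{lem-avoid} in a fixed small cylinder around $(t_0,y_0)$. They converge to the function $S$ defined in the same way by $Z=h(t_0,\cdot)-h(t,\cdot)$.

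We check that $\{S\ge0\}$ meets $\Sigma$ locally only at $(t_0,y_0)$. Let $y=\Xi_t(x)\in\Sigma(t)$ and $p=\nabla d(x)$. Then
$$y+k(t)=x+q\in\hat\Sigma(t),\qquad q=\nabla_pZ(t,p)-\nabla_pZ(t,p_0).$$
By homogeneity, $p\cdot q=Z(t,p)-Z(t,p_0)-(p-p_0)\cdot\nabla_pZ(t,p_0)$. Thus $|q|\le o(1)|x-x_0|$ and $|p\cdot q|\le o(1)|x-x_0|^2$, where $o(1)\to0$ as $t\to t_0$. Using \eqref{contact}, we get
$$S(t,y)=\phi(t,x)\le\phi(t,x+q)+o(1)|x-x_0|^2\le-\tfrac\gamma2(|x-x_0|^2+|t-t_0|^2).$$
Lemma \ref{lem-avoid} now applies on a small cylinder centered at $(t_0,y_0)$. Since $S(t_0,y_0)=0$, this point is vacant. This contradicts $y_0\in\Sigma(t_0)$.

\emph{Step 4: conclusion.} Let $\theta$ be continuous, non-decreasing and nonpositive, equal to $-1$ exactly on $(-\infty,\varrho\operatorname{Lip}(v_0)]$. By \eqref{initial} and Proposition \ref{prop-lse}, $-\one_{\hat\Sigma}\ge\theta(v[\bar W])$ for $t<t_*$. Hence $v[\bar W]\le\varrho\operatorname{Lip}(v_0)$ on $\hat\Sigma\supset\Sigma$. By Theorem \ref{thm-flow}, $v[W]\le2\varrho\operatorname{Lip}(v_0)$ on $\Sigma$. Let $\varrho\to0$.
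\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) follows from Theorems \ref{thm-front}(iii) and \ref{thm-flow}. Part (iii) follows from (i) and (ii), because $v\mapsto\one_{v<0}$ is continuous into $L^1_{\rm loc}$ at every $v$ whose zero set is null.

Suppose that the second inequality in (ii) fails with probability at least $3\rho>0$ along a sequence $\ep_n\to0$. By tightness, the paths $X^{\ep_n}$ lie in a fixed compact subset of $\cW$ with probability at least $1-\rho$. By Egorov's theorem, the countably many limits in the definition of a regular sequence are uniform on an event of probability at least $1-\rho$. After passing to a subsequence, we can therefore choose realizations $f_n$ that form a regular sequence, together with points $(t_n,x_n)$ such that $t_n\to t_\infty\le t_*$ and
$$v^{\ep_n}(t_n,x_n)\ge\eta,\qquad u^n(t_n,x_n)>\eta.$$
Translate $x_n$ to the origin. Along a further subsequence, $v_0(\cdot+x_n)$ converges locally uniformly to some $\tilde v_0$. The translated initial data tend to $0$ locally uniformly in $\{\tilde v_0>0\}$. By Theorem \ref{thm-flow} and Proposition \ref{prop-lse}(iii), the limiting flow from $\tilde v_0$ has a value at least $\eta$ at $(t_\infty,0)$. By Lemma \ref{lem-path}, this point is vacant for the translated solutions, a contradiction.

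For the first inequality, apply the same argument to $1-u^\ep$, which solves the equation with $f^\sharp$. The fronts of that equation have profiles $1-\Phi(t,-z;p)$ and positions $-X$. This reflection leaves $a$ in \eqref{cell} and $D$ in \eqref{D} unchanged. Since $W$ and $A$ are even in $p$, the flow driven by $-W$ from $-v_0$ is $-v[W]$.
\end{proof}

\section{Extinction times of large patches}\label{sec-ext}

In this section we assume (b), so that $W(t,e)=\sigma B_t$ with $\sigma>0$. Let $u$ solve \eqref{main} with $u(0,x)=\one_{|x|\le R}$. Let $T_R$ be the first time at which $\sup_xu\le\theta_0$. After that time, $u$ decays exponentially.

\begin{thm}\label{thm-ext}
As $R\to\infty$, $T_R/R^2$ converges in law to $(2\sigma^2\Gamma)^{-1}$, where $\Gamma$ has density proportional to $y^{\nu-1}e^{-y}$ on $(0,\infty)$ and
$$\nu=\frac12+\frac{(N-1)D}{\sigma^2}.$$
In particular, the tail of the limit law is asymptotic to a multiple of $t^{-\nu}$.
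\end{thm}

\begin{proof}
Take $\ep=1/R$ and $v_0=\min(|x|-1,1)$. For a continuous path $w$ with $w(0)=0$ and for $|l|<1$, let $\rho_{l,w}$ solve
$$\rho(t)=1+l+w(t)-(N-1)D\int_0^t\frac{d\tau}{\rho(\tau)}$$
until it reaches $0$. If $w$ is smooth, the set $\{v[w](t,\cdot)\le l\}$ is the ball of radius $\rho_{l,w}(t)$ up to that time, and is empty afterwards.

For $w=\sigma B$, the process $\rho_{0,w}/\sigma$ is a Bessel process of dimension $2-2\nu$ started at $1/\sigma$. Its hitting time $T_*$ of $0$ has the law of $(2\sigma^2\Gamma)^{-1}$ (see \cite{GY03}). On each compact subinterval of $[0,T_*)$, the function $\rho_{l,w'}$ depends continuously on $(l,w')$ near $(0,w)$. Taking $l<0$ small, we see that $v[w](t,0)<0$ for $t<T_*$.

Let $t>T_*$. By the strong Markov property, there is almost surely $t'\in(T_*,t)$ with $w(t')<w(T_*)$. Choose $t''<T_*$ so close to $T_*$ that $\rho_{0,w}(t'')+w(t')-w(t'')<0$. The same inequality holds for $(l,w')$ near $(0,w)$. Since the drift is negative, all these radii vanish before $t'$. Taking $l>0$ small, we get $\inf_xv[w](t,x)>0$.

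The condition $\sup_xu\le\theta_0$ is preserved forward in time. Theorem \ref{thm-main}(i) and (ii) therefore give
$$\liminf_{R\to\infty}\PP(T_R>tR^2)\ge\PP(T_*>t),\qquad\liminf_{R\to\infty}\PP(T_R\le tR^2)\ge\PP(T_*<t).$$
Since $T_*$ has no atoms, the theorem follows.
\end{proof}

\appendix

\section{Comparison principles}\label{sec-app}

Let $Z$ be the compound Poisson process with rate one and jump density $J$, or $j$ in one dimension. For bounded Borel $h$, solutions of $w_t=J\ast w-w+hw$ with at most polynomial growth are given by the Feynman--Kac formula
\begin{equation}\label{fk}
w(t,x)=\mathrm E\Big[w(s,x-Z_{t-s})\exp\int_s^th(\tau,x-Z_{t-\tau})d\tau\Big],
\end{equation}
where $\mathrm E$ averages over $Z$ only.

\begin{prop}\label{prop-fk}
\begin{itemize}
\item[\rm(i)] Bounded sub- and super-solutions of \eqref{main} or \eqref{planar} that are ordered initially remain ordered. The same holds in a domain, if they are also ordered at all exterior points within reach of the kernel.
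\item[\rm(ii)] There is $C_0$ such that, if $u$ is a solution with values in $[0,1]$ and $u(s,\cdot)\le\theta\le\theta_0$ on $B(x,R)$, with $\theta\ge0$, then
$$u(t,x)\le\theta e^{-\beta(t-s)}+e^{C_0(t-s)-R},\quad t\ge s.$$
The same holds for $1-u$, with $1-\theta_1$ in place of $\theta_0$.
\item[\rm(iii)] For every $R$ there is $c_R>0$ such that nonnegative solutions of \eqref{lin} satisfy
$$w(t,z)\ge c_R\int_{z-R}^{z+R}w(t-\tau,y)dy,\quad1\le\tau\le1+T_0.$$
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply \eqref{fk}, stopped on leaving the domain, to the difference. For (ii), apply \eqref{fk} to $u-q$, where $q$ solves the ODE with $q(s)=\theta$, and use $\mathrm Ee^{|Z_t|}\le e^{Ct}$. For (iii), note that the law of $Z_\tau$ dominates $e^{-\tau}\tau^kj^{\ast k}/k!$, which is bounded below on $[-R,R]$ for large $k$. Part (iii) is the estimate used in \cite{Ch97,ShSh}.
\end{proof}

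For smooth $W$, the operator $W_t(t,p)-A(p):Q$ in \eqref{lse} is geometric, degenerate elliptic, locally bounded, and continuous for $p\ne0$. At $p=0$, viscosity super-solutions are defined through its upper envelope $\max_{|e|=1}(-A(e):Q)$, and sub-solutions through its lower envelope. The following facts are standard; see \cite{CGG,GGIS,BSS93,Gi06}.

\begin{prop}\label{prop-lse}
Let $W$ be smooth and $t_*>0$.
\begin{itemize}
\item[\rm(i)] For bounded Lipschitz $v_0$, \eqref{lse} has a unique bounded uniformly continuous solution $v$ on $[0,t_*]\times\R^N$. If $\theta$ is continuous and non-decreasing, then $\theta(v)$ also solves the equation.
\item[\rm(ii)] A bounded lower semicontinuous super-solution that lies above a bounded uniformly continuous solution at $t=0$ remains above it.
\item[\rm(iii)] Locally uniform convergence of uniformly bounded, uniformly Lipschitz initial data implies locally uniform convergence of the solutions.
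\item[\rm(iv)] If the equation is isotropic, a sublevel set that is initially a ball follows the ordinary differential equation for its radius until it shrinks to a point, and is empty afterwards.
\end{itemize}
\end{prop}

\begin{thebibliography}{99}

\bibitem{AAKM} M. Alfaro, D. Antonopoulou, G. Karali and H. Matano, \emph{Generation of fine transition layers and their dynamics for the stochastic Allen--Cahn equation}, arXiv:1812.03804.

\bibitem{ABC99} N. D. Alikakos, P. W. Bates and X. Chen, \emph{Periodic traveling waves and locating oscillating patterns in multidimensional domains}, Trans. Amer. Math. Soc. 351 (1999), 2777--2805.

\bibitem{AFSS} T. Anderson, G. Faye, A. Scheel and D. Stauffer, \emph{Pinning and unpinning in nonlocal systems}, J. Dynam. Differential Equations 28 (2016), 897--923.

\bibitem{BSS93} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993), 439--469.

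\bibitem{BS98} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. 141 (1998), 237--296.

\bibitem{BC99} P. W. Bates and A. Chmaj, \emph{An integrodifferential model for phase transitions: stationary solutions in higher space dimensions}, J. Statist. Phys. 95 (1999), 1119--1139.

\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal. 138 (1997), 105--136.

\bibitem{BH12} H. Berestycki and F. Hamel, \emph{Generalized transition waves and their properties}, Comm. Pure Appl. Math. 65 (2012), 592--648.

\bibitem{Bi99} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Ch97} X. Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations}, Adv. Differential Equations 2 (1997), 125--160.

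\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{DOPT} A. De Masi, E. Orlandi, E. Presutti and L. Triolo, \emph{Glauber evolution with Kac potentials I}, Nonlinearity 7 (1994), 633--696.

\bibitem{DLN} N. Dirr, S. Luckhaus and M. Novaga, \emph{A stochastic selection principle in case of fattening for curvature flow}, Calc. Var. Partial Differential Equations 13 (2001), 405--425.

\bibitem{Er45} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{ESS92} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992), 1097--1123.

\bibitem{FM77} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

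\bibitem{Fu99} T. Funaki, \emph{Singular limit for stochastic reaction-diffusion equation and generation of random interfaces}, Acta Math. Sin. (Engl. Ser.) 15 (1999), 407--438.

\bibitem{Gi06} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

\bibitem{GY03} A. G\"oing-Jaeschke and M. Yor, \emph{A survey and some generalizations of Bessel processes}, Bernoulli 9 (2003), 313--349.

\bibitem{Go69} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem{KS97} M. A. Katsoulakis and P. E. Souganidis, \emph{Stochastic Ising models and anisotropic front propagation}, J. Statist. Phys. 87 (1997), 63--89.

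\bibitem{LS98} P.-L. Lions and P. E. Souganidis, \emph{Fully nonlinear stochastic partial differential equations: non-smooth equations and applications}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 735--741.

\bibitem{LS19} P.-L. Lions and P. E. Souganidis, \emph{The asymptotics of stochastically perturbed reaction-diffusion equations and front propagation}, arXiv:1909.05673.

\bibitem{No11} J. Nolen, \emph{An invariance principle for random traveling waves in one dimension}, SIAM J. Math. Anal. 43 (2011), 153--188.

\bibitem{Sh04} W. Shen, \emph{Traveling waves in diffusive random media}, J. Dynam. Differential Equations 16 (2004), 1011--1060.

\bibitem{Sh06} W. Shen, \emph{Traveling waves in time dependent bistable equations}, Differential Integral Equations 19 (2006), 241--278.

\bibitem{ShSh} W. Shen and Z. Shen, \emph{Existence, uniqueness and stability of transition fronts of non-local equations in time heterogeneous bistable media}, European J. Appl. Math. 31 (2020), 601--645; arXiv:1507.03711.

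\bibitem{We10} H. Weber, \emph{On the short time asymptotic of the stochastic Allen--Cahn equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010), 965--975.

\bibitem{XZ26} W. Xu and S. Zhou, \emph{Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion}, arXiv:2608.11695.

\bibitem{Zl17} A. Zlato\v{s}, \emph{Existence and non-existence of transition fronts for bistable and ignition reactions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1687--1705.

\end{thebibliography}

\end{document}
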